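\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[Lipschitz-Killing curvatures without tameness at infinity]{Euler characteristic and Lipschitz-Killing curvatures of closed sets without tameness at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutertre expressed the Euler characteristic of a closed semi-algebraic set as the sum of its Lipschitz-Killing densities at infinity. We prove this formula for every closed submanifold or subanalytic set whose linear sections have finite mean total absolute curvature, and we prove an averaged form of it under a weaker condition.
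\end{abstract}

\maketitle

\section{Introduction}

The Lipschitz-Killing measures $\Lambda_0(X,-),\ldots,\Lambda_n(X,-)$ of a subanalytic set $X\subset\R^n$ were constructed by Fu [Fu] and by Br\"ocker and Kuppe [BK]. If $X$ is compact, the total mass of $\Lambda_0$ is $\chi(X)$. Dutertre [Du1, Du2] found the counterpart of this formula for unbounded semi-algebraic sets. We use the following notation:
\begin{itemize}
\item $B_R(y)$ is the closed ball of centre $y$ and radius $R$, $B_R=B_R(0)$, $S_R=\partial B_R$ and $A_R=\{R\le|x|\le2R\}$;
\item $b_k$ and $s_k$ are the volumes of the unit $k$-ball and $k$-sphere, and
$$\theta_k(R)=\frac{\Lambda_k(X,X\cap B_R)}{b_kR^k};$$
\item $\chi(Lk^\infty(X))$ is the Euler characteristic of $\varinjlim H^*(X\setminus B_R)$, which for semi-algebraic $X$ equals $\chi(X\cap S_R)$, $R\gg1$;
\item $dH$ is the invariant probability measure on the Grassmannian $G_n^j$ of linear $j$-planes, and
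$$\chi_j^\infty=\frac12\int_{G_n^j}\chi(Lk^\infty(X\cap H))\,dH\quad(1\le j\le n),\qquad \chi_j^\infty=0\quad(j\le0).$$
\end{itemize}
By [Du2, Corollary 3.8 and Theorem 3.9], if $X$ is closed and semi-algebraic, then the limits $\Lambda_k^\infty=\lim_{R\to\infty}\theta_k(R)$ exist and
\begin{align}
\Lambda_k^\infty&=\chi^\infty_{n-k+1}-\chi^\infty_{n-k-1}\qquad(1\le k\le n),\label{link}\\
\chi(X)&=\Lambda_0^\infty+\Lambda_1^\infty+\cdots+\Lambda_n^\infty.\label{GB}
\end{align}
That paper ends by asking for a larger class of submanifolds satisfying \eqref{GB}. The formulas hold for sets definable in an o-minimal structure [DG, Theorem 12.3]; see also [PSS] for surfaces. Outside this setting, the closest results known to us concern submanifolds with cone-like ends [DK] and convex hypersurfaces [HZ]. In each case there is a limit cone at infinity.

We replace these structural assumptions by conditions on curvature integrals. Our sets are only required to be \emph{admissible}, a local condition defined in Section 2. All smooth submanifolds that are closed subsets of $\R^n$, all closed subanalytic sets and all closed definable sets are admissible. Let $T(X)$ be the total absolute curvature of $X$ outside the unit ball. Our first result is Theorem 3.8.

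\begin{thmA}
Let $X\subset\R^n$ be admissible and suppose that
\begin{equation}\label{F}
\int_{G_n^j}T(X\cap H)\,dH<\infty\qquad\text{for }j=1,\ldots,n.
\end{equation}
Then $X$ has finite Betti numbers, the limits $\Lambda_k^\infty$ and the integrals $\chi_j^\infty$ exist, and \eqref{link} and \eqref{GB} hold.
\end{thmA}

Definable sets satisfy \eqref{F}, so this contains Dutertre's theorem. To go further we introduce a measure $D=D_0+\cdots+D_{n-1}$ which vanishes for cones. For a submanifold of dimension $d$, with unit normal spheres $S_x$,
$$D_k(Z)=\int_{X\cap Z}\int_{S_x}\frac{|\langle x,v\rangle|}{|x|^{k+1}}\,|\sigma_{d-k}(II_{x,v})|\,dv\,dx.$$
Here $\sigma_i(II_{x,v})$ is the $i$-th elementary symmetric function of the principal curvatures in the direction $v$. We say that $f\to a$ \emph{in the mean} if $\frac1R\int_R^{2R}|f(r)-a|\,dr\to0$ as $R\to\infty$. Theorems 3.5 and 3.7 give:

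\begin{thmB}
Let $X\subset\R^n$ be admissible.
\begin{enumerate}
\item[(a)] If $D(A_R)\to0$, then $X$ has finite Betti numbers and
$$\theta_0+\theta_1+\cdots+\theta_n\longrightarrow\chi(X)\quad\text{in the mean.}$$
In particular \eqref{GB} holds whenever the limits in it exist.
\item[(b)] If $D(\R^n\setminus B_1)<\infty$, then each $\theta_k$ converges, in the mean and outside a set of finite logarithmic measure, and the limits satisfy \eqref{link} and \eqref{GB}.
\end{enumerate}
\end{thmB}

Condition \eqref{F} implies the hypothesis of (b). In (a), the set need not have a limit cone. These results are sharp in the following senses.
\begin{itemize}
\item No value of $j$ can be omitted from \eqref{F}, and for no $k$ can $D_k(A_R)\to0$ be weakened to $D_k(A_R)=O(1)$ (Example 4.4).
\item Without the curvature factors, no rate of decay of $\langle x,v\rangle$ implies \eqref{GB} (Example 4.5).
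\item In (a) the individual $\theta_k$ may diverge, and in (b) the exceptional set of radii is necessary (Example 4.6).
\end{itemize}

In place of the specialization to a cone used in [Du2], we prove an estimate at a finite radius, valid without any assumption at infinity (Proposition 3.3). It starts from the Steiner formula with multiplicities (see [Sn]), in a weighted form which for convex cones is due to McCoy and Tropp [MT]. Finiteness of the topology comes from averaging numbers of critical points, in the manner of Chern and Lashof. Zhou [Zh, Proposition 2.6] recently used such an average for submanifolds with $\int|II|^d<\infty$, and the factor $\langle x,v\rangle$ also occurs in his Jacobian.

Section 2 contains the definitions and some identities on the normal cycle. Section 3 proves Theorems A and B. Section 4 treats submanifolds and gives the examples.

\section{Lipschitz-Killing curvatures of admissible sets}

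Throughout, $m=n-1$, homology has rational coefficients, and $C$ denotes a positive constant, which in Sections 2 and 3 depends only on $n$.

A closed set $X\subset\R^n$ with a locally finite Whitney stratification is \emph{admissible} in either of two cases:
\begin{itemize}
\item $X$ is a smooth submanifold, possibly with boundary and corners, stratified by its faces;
\item the strata, of sufficiently high differentiability, meet every ball in sets definable in a fixed o-minimal structure.
\end{itemize}

Let $V$ be a stratum of dimension $d<n$ and $N_V$ its unit normal bundle. Let $II_{x,v}$ be the endomorphism of $T_xV$ given by the tangential part of the derivative of $v$. We orient $N_V$ so that
\begin{equation}\label{P}
P(t):=\frac1{m!}\det(v,dx+t\,dv,\ldots,dx+t\,dv)=t^{m-d}\det(I+tII_{x,v})\,dv\,dx.
\end{equation}
For almost every $(x,v)\in N_V$, the vector $v$ is orthogonal to no limit at $x$ of tangent spaces of another stratum. The half-link $\ell$ at $(x,v)$ is then the intersection of $X$ with a small normal slice to $V$ at $x$ and with the hyperplane $\langle\,\cdot-x,v\rangle=\epsilon$, where $\epsilon>0$ is much smaller than the slice. Put
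$$\alpha(x,v)=1-\chi(\ell),\qquad\beta(x,v)=\dim\tilde H_*(\ell),$$
with $\beta=1$ if $\ell=\emptyset$. Thus $|\alpha|\le\beta$, and $\alpha=\beta=1$ on a submanifold without boundary. For $0\le k\le m$ define
\begin{align*}
\Lambda_k(X,Z)&=\frac1{s_{m-k}}\sum_V\int_{N_V\cap\{x\in Z\}}\alpha\,\sigma_{d-k}(II_{x,v})\,dv\,dx,\\
D_k(Z)&=\sum_V\int_{N_V\cap\{x\in Z\}}\beta\,\frac{|\langle x,v\rangle|}{|x|^{k+1}}|\sigma_{d-k}(II_{x,v})|\,dv\,dx,\\
T(X)&=\frac1{s_m}\sum_V\int_{N_V\cap\{|x|\ge1\}}\beta\,|\det II_{x,v}|\,dv\,dx,
\end{align*}
where $\sigma_i=0$ for $i<0$. The measure $\Lambda_n$ is Lebesgue measure on $X$.

We use two standard facts. Both are local, so they apply to unbounded sets.

\smallskip
\noindent\textbf{The normal cycle} ([Za], [Fu], [BB], [Be]). The function $\beta$ is locally bounded and $\bigcup N_V$ has locally finite volume. The current $N=N(X)=\sum_V\alpha[N_V]$ has no boundary and is additive in $X$. Its projection to $\R^n$ is the boundary of the $n$-current defined by $X$. For compact $X$ one has $\Lambda_0(X,X)=\chi(X)$.

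\smallskip
\noindent\textbf{Morse theory} ([GM, Part I], [BK], [Sc, Chapter 5]). For almost every $y$, the functions $\pm|\cdot-y|^2$ have only stratified Morse critical points on $X$. As the radius $t$ increases, the spaces $H_*(X\cap B_t(y))$ and $H_c^*(X\cap\mathring B_t(y))$ change, through long exact sequences, by the Morse groups of these points.
\begin{itemize}
\item For the first space, a solution of $y=x+tv$ with $(x,v)\in N_V$ gives a group of dimension $\beta(x,v)$ and Euler characteristic $\alpha(x,v)\operatorname{sign}\det(I+tII_{x,v})$.
\item For the second, a solution of $y=x-tv$ gives a group of dimension $\beta(x,v)$ and Euler characteristic $(-1)^d\alpha(x,v)\operatorname{sign}\det(I-tII_{x,v})$.
\item If $y\in X$, then $y$ is an interior point, and it contributes $1$ and $(-1)^n$ to the respective Euler characteristics.
\end{itemize}

\smallskip
We now introduce dilation-invariant forms on $(\R^n\setminus\{0\})\times S^m$. Put
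$$r=|x|,\qquad c=\langle x,v\rangle/r,\qquad\xi=dx/r.$$
For a subspace $L\subset v^\perp$ with orthogonal projection $\pi_L$, set
\begin{align*}
\sum_it^i\psi_i^L&=\frac1{m!}\det(v,\xi+t\pi_Ldv,\ldots,\xi+t\pi_Ldv),\\
\sum_it^i\eta_i&=\frac1{(m-1)!}\det(v,x/r,\xi+t\,dv,\ldots,\xi+t\,dv).
\end{align*}
Write $x/r=cv+\sqrt{1-c^2}\,e$ with $e$ a unit vector of $v^\perp$, chosen measurably if $|c|=1$. Let $U=\{v,e\}^\perp$ and
$$\psi_i=\psi_i^{v^\perp},\qquad\tau_i=\psi_i^U,\qquad\rho_i=\psi_i-\tau_i.$$
Then $\rho_0=0$, $\tau_m=0$, $\eta_m=0$, and
$$s_{m-k}\Lambda_k(X,Z)=\int_{N\cap\{x\in Z\}}r^k\psi_{m-k}.$$

The tangent planes of $N_V$ are \emph{Legendrian}, that is, Lagrangian subspaces of $v^\perp\times v^\perp$. The graphs $dv=A\xi$, with $A$ symmetric on $v^\perp$, are dense among such planes. So identities and inequalities between $m$-forms on Legendrian planes need only be checked on graphs. On a graph, $\psi_i^L=\sigma_i(A|_L)\psi_0$, where $A|_L$ is the restriction of the quadratic form. The next identities are local versions of the classical Minkowski formulas.

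\begin{lemma}
On Legendrian planes,
\begin{align*}
\frac{dr}r\wedge\eta_i&=(1-c^2)\tau_i,\\
dc\wedge\eta_{i-1}&=(1-c^2)(\rho_i-c\tau_{i-1}),\\
d\eta_i&=(m-i)(\rho_i+c^2\tau_i)-(i+1)c\,\psi_{i+1},
\end{align*}
and $|\psi_i^L|\le C\sum_{a=0}^m|\psi_a|$ for every $L$.
\end{lemma}

\begin{proof}
Let $z=\sqrt{1-c^2}\,e$ and let $J$ be the adjugate of $I+tA$. On the graph of $A$, the form $\sum t^i\eta_i$ is the contraction of $\psi_0$ with the vector on which $\xi=Jz$. Moreover $dr/r=\langle z,\xi\rangle$ and $dc=\langle Az,\xi\rangle-c\,dr/r$. The first two identities now follow from
$$\langle Je,e\rangle=\det(I+tA|_U),\qquad tAJ=\det(I+tA)I-J.$$

Put $y=x+tv$ and $Q(t)=\frac1{(m-1)!}\det(v,x,dy,\ldots,dy)$. The coefficients of $t^i$ in $P$ and $Q$ are $r^{m-i}\psi_i$ and $r^{m-i}\eta_i$. Since $dv$ and $dy$ take their values in $v^\perp$,
$$dQ=\frac{\det(dv,x,dy,\ldots,dy)+\det(v,dx,dy,\ldots,dy)}{(m-1)!}=-rcP'+mP-tP'.$$
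Hence $d(r^{m-i}\eta_i)=r^{m-i}\big((m-i)\psi_i-(i+1)c\psi_{i+1}\big)$, which gives the third identity.

Finally, if $\kappa_a$ are the eigenvalues of $A$, then
$$|\sigma_i(A|_L)|\le C\|{\wedge^i}A\|\le C\prod_a(1+\kappa_a^2)^{1/2}=C|\det(I+\sqrt{-1}A)|\le C\sum_a|\sigma_a(A)|.$$
This proves the inequality.
\end{proof}

On $\bigcup N_V$ we consider the measures
$$M=\beta\sum_i|\psi_i|,\qquad\delta=\beta\delta_0,\quad\text{where}\quad\delta_0=\sum_i\big(|c|\,|\tau_i|+1_{\{|c|\ge1/2\}}|\psi_i|\big).$$
The measure $D$ is the image of $|c|M$, and $\delta\le C|c|M$ by Lemma 2.1. We work with the smaller measure $\delta$ when we can, since this matters in Theorem 4.1(b). We write $\delta(R,R')$ and $D(R,R')$ for the masses of $\{R\le r\le R'\}$, and
$$\varepsilon(R)=\frac1R\int_{\{r\le R\}}r\,d\delta.$$
An $m$-form is said to be $O(w\delta)$ if it is bounded by $Cw\delta_0$ on Legendrian planes. Its integral over $N$ is then at most $C\int w\,d\delta$ in absolute value.

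\section{Gauss-Bonnet formulas for admissible sets}

We write $\chi^+=\chi$, and $\chi^-$ for the Euler characteristic with compact supports. When $H_*(X)$ and $H_c^*(X)$ are finite-dimensional, the exact sequence of cohomology at infinity gives $\chi(Lk^\infty(X))=\chi^+(X)-\chi^-(X)$.

In the lemmas and propositions of this section we assume that $0\notin X$. This is no restriction for Theorems 3.5, 3.7 and 3.8. Indeed, choose $a<1$ with $S_a$ transverse to the strata, and replace $X$ by $X\setminus\mathring B_a$. By additivity and Mayer-Vietoris, $\chi^\pm(X)$ and $\theta_0(R)$, for $R>a$, all decrease by $\chi(X\cap B_a)-\chi(X\cap S_a)$. For $k\ge1$, $\theta_k(R)$ changes by a multiple of $R^{-k}$. The hypotheses, the finiteness of the Betti numbers and the links at infinity are unaffected.

\subsection{An estimate at finite radius}

We first show that multiples of $\rho_i$ are exact up to small errors.

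\begin{lemma}
Let $f(r,c)$ and $\partial_rf$ be continuous on $(0,\infty)\times[-1,1]$, with $|f|+r|\partial_rf|\le w(r)$. There is a $C^1$ form $\omega=\sum_{a<i}G_a(r,c)\eta_a$, with $|G_a|\le C|c|w$, such that
$$f\rho_i=d\omega+O(w\delta),\qquad\frac{dr}r\wedge\omega=O(w\delta).$$
If $f$ does not depend on $r$, neither do the $G_a$. If $w=Cr\,1_{\{r\le4\}}$, then $|\int_Nf\rho_i|\le C\varepsilon(4)$.
\end{lemma}

\begin{proof}
We use induction on $i$, starting from $\rho_0=0$. Fix a smooth function $\zeta$ equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-\frac34,\frac34]$. Put
$$G(r,c)=\zeta(c)(1-c^2)^{-i/2}\int_0^c(1-z^2)^{i/2-1}f(r,z)\,dz.$$
Then $|G|+r|\partial_rG|\le C|c|w$ and $|\partial_cG|\le Cw$. By Lemma 2.1,
$$d(G\eta_{i-1})=\big((1-c^2)\partial_cG-icG\big)\rho_i+(m-i+1)G\rho_{i-1}+O(w\delta).$$
The coefficient of $\rho_i$ equals $f$ where $|c|\le\frac12$, and elsewhere $\rho_i=O(\delta)$. Applying the induction hypothesis to $G\rho_{i-1}$, we obtain $\omega$. The bound on $\frac{dr}r\wedge\omega$ follows from the first identity of Lemma 2.1, and the last assertion from $\partial N=0$.
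\end{proof}

\begin{proposition}
For $0\le k\le n$ there are functions $g_k,h_k$ such that, for all $0<R<R'$,
\begin{gather*}
|\theta_k(R)-g_k(R)-h_k(R)|\le C\varepsilon(R),\\
|g_k(R')-g_k(R)|+\int_R^{R'}|h_k(r)|\frac{dr}r\le C\delta(R,R').
\end{gather*}
Moreover $h_n=0$, and for $k<n$,
\begin{equation}\label{varh}
|h_k(R')-h_k(R)|\le C\delta(R,R')+C\int_{\{R\le r\le R'\}}\beta|\rho_{m-k}|.
\end{equation}
\end{proposition}

\begin{proof}
For an $(m-1)$-form $\omega$ put $N_R(\omega)=\int_{N\cap\{r\le R\}}d\omega$. If $f$ is continuous with compact support in $(0,\infty)$, Fubini's theorem and $\partial N=0$ give
\begin{equation}\label{slice}
\int f(R)N_R(\omega)\,dR=\int_Nf(r)\,dr\wedge\omega.
\end{equation}
In particular $N_R(r^k\omega)=R^kN_R(\omega)$ for almost all $R$, hence for all $R$ by right continuity.

Let $k\le m$ and $i=m-k$. Lemma 3.1 with $f=1$ gives a form $\omega$ with $\rho_i=d\omega+O(\delta)$. Thus
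$$\psi_i=\frac{dr}r\wedge\eta_i+d\omega+O(\delta).$$
Put $h_k(R)=N_R(\omega)/(s_ib_k)$. Then \eqref{varh} is immediate, and the integral bound on $h_k$ follows from \eqref{slice}. If $k=0$, then $\eta_i=0$ and we take $g_0=\theta_0-h_0$.

If $1\le k\le m$, Lemmas 2.1 and 3.1 give
$$d\eta_i=k\rho_i-(i+1)c\rho_{i+1}+O(\delta)=d\omega'+O(\delta),\qquad\frac{dr}r\wedge\omega'=O(\delta).$$
So $\Omega=(\eta_i-\omega')/k$ satisfies $d\Omega=O(\delta)$ and
$$d\big(r^k(\Omega+\omega)\big)=r^k\psi_i+O(r^k\delta).$$
We integrate this over $N\cap\{r\le R\}$ and take $g_k(R)=N_R(\Omega)/(s_ib_k)$.

Finally let $g_n(R)=\operatorname{vol}_m(X\cap S_R)/(s_mR^m)$. The divergence theorem for the fields $x/r^n$ and $x$ gives, for almost all $R<R'$,
\begin{align*}
s_m\big(g_n(R')-g_n(R)\big)&=-\int_{N\cap\{R<r\le R'\}}c\psi_0,\\
s_m\big(\theta_n(R)-g_n(R)\big)&=\int_{N\cap\{r\le R\}}(r/R)^nc\psi_0.
\end{align*}
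We take the right-continuous version of $g_n$ and use $c\psi_0=c\tau_0=O(\delta)$.
\end{proof}

For $r\le R$, both $r\varepsilon(r)$ and $r\delta(r,R)$ are at most $R\varepsilon(R)$. Also $\int_0^R|h_k|\,r\,dr\le C\int_{\{r\le R\}}r^2d\delta$. Therefore
\begin{equation}\label{osc}
\int_0^R|\theta_k(r)-g_k(R)|\,r\,dr\le CR^2\varepsilon(R).
\end{equation}

In each dimension, fix a probability density $\phi(y)=\Phi(|y|^2)$ supported in $B_1$, with $\Phi$ smooth. Define
$$\chi_X^+(R)=\int\phi(y)\,\chi(X\cap B_{3R}(Ry))\,dy,\qquad
\chi_X^-(R)=\int\phi(y)\,\chi^-(X\cap\mathring B_{3R}(Ry))\,dy.$$

\begin{proposition}
For every $R>0$ we have $|\chi_X^\pm(R)-\sum_k(\pm1)^kg_k(R)|\le C\varepsilon(4R)$. Consequently
$$\frac1R\int_{R/2}^R\Big|\chi^\pm_X(R)-\sum_{k=0}^n(\pm1)^k\theta_k(r)\Big|\,dr\le C\varepsilon(4R).$$
\end{proposition}

\begin{proof}
By homogeneity we may take $R=1$. Write the Euler characteristics as sums over critical points, and apply the area formula to $(x,v,t)\mapsto x\pm tv$, whose Jacobian is given by \eqref{P}. This yields
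\begin{equation}\label{steiner}
\chi_X^\pm(1)=(\pm1)^n\int\phi\,d\Lambda_n+\sum_{k=0}^m(\pm1)^k\int_Nw_k(r,\pm c)\,\psi_{m-k},
\end{equation}
where
$$w_k(r,c)=r^k\int_0^3\Phi(r^2+2trc+t^2)\,t^{m-k}\,dt.$$
The function $f=w_k(r,\pm c)-w_k(r,0)$ vanishes for $r\ge4$, and $|f|+r|\partial_rf|\le Cr|c|$. So $\int_Nf\tau_{m-k}=O(\varepsilon(4))$ by the definition of $\delta$, and $\int_Nf\rho_{m-k}=O(\varepsilon(4))$ by Lemma 3.1. Hence
$$\chi_X^\pm(1)=\sum_{k=0}^n(\pm1)^k\int\phi_k(|x|)\,d\Lambda_k+O(\varepsilon(4)),\qquad\phi_k(r)=\int_{\R^{n-k}}\Phi(r^2+|z|^2)\,dz.$$
Integration by parts gives
$$\int\phi_k(|x|)\,d\Lambda_k=\int_0^1\big(-b_kr^k\phi_k'(r)\big)\theta_k(r)\,dr.$$
The kernel is $O(r)$, and its integral is $\int_{\R^k}\phi_k(|z|)\,dz=1$. Both assertions now follow from \eqref{osc}.
\end{proof}

\subsection{The Euler characteristic}

Put
$$\nu_X(R)=M\big(\{2R\le r\le10R,\ |c|\ge\tfrac12\}\big)\le\delta(2R,10R).$$
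The next lemma uses an interleaving argument, familiar from persistent homology.

\begin{lemma}
We have $|\chi_X^\pm(2R)-\chi_X^\pm(R)|\le C(\nu_X(R)+\nu_X(2R))$. If $\nu_X(2^s)\to0$ as the integer $s$ tends to infinity, then $H_*(X)$ and $H_c^*(X)$ are finite-dimensional and $\chi_X^\pm(2^s)\to\chi^\pm(X)$.
\end{lemma}

\begin{proof}
For generic $y\in B_R$, let $n_R(y)$ be the sum of the $\beta(x,v)$ over the solutions of $y=x+tv$ with $3R\le|t|\le9R$. At such a solution,
$$2R\le r\le10R,\qquad|c|\ge\frac{|t|-R}{|t|+R}\ge\frac12.$$
The area formula and \eqref{P} therefore give
\begin{equation}\label{count}
R^{-n}\int_{B_R}n_R(y)\,dy\le C\nu_X(R).
\end{equation}

Let $F(B)$ stand for either $H_*(X\cap B)$ or $H_c^*(X\cap\mathring B)$. Both are covariant in the ball $B$. For generic $y\in B_R$ and $y'\in B_{2R}$, the inclusions
$$B_{3R}(y)\subset B_{6R}(y')\subset B_{9R}(y)\subset B_{12R}(y')$$
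induce maps $F_1\to F_2\to F_3\to F_4$ of finite-dimensional graded spaces. By Morse theory, the kernel and cokernel of $F_1\to F_3$ have total dimension at most $n_R(y)$. Those of $F_2\to F_4$ have total dimension at most $n_{2R}(y')$. In each degree,
\begin{align*}
\dim F_1&\le\dim F_2+\dim\ker(F_1\to F_3),\\
\dim F_2&\le\dim F_1+\dim\operatorname{coker}(F_1\to F_3)+\dim\ker(F_2\to F_4).
\end{align*}
It follows that
\begin{equation}\label{inter}
|\chi(F_1)-\chi(F_2)|\le n_R(y)+n_{2R}(y'),
\end{equation}
and that $F_1\to F_2$ is an isomorphism if the right side vanishes. Averaging \eqref{inter} over $y$ and $y'$ proves the first assertion.

Suppose that $\nu_X(2^s)\to0$. Since $n_R$ takes integer values, \eqref{count} provides, for every large $R=2^s$, a generic $y_R\in B_R$ with $n_R(y_R)=0$. The balls $B_{3R}(y_R)$ increase to $\R^n$, and their inclusions induce isomorphisms. So each $F(B_{3R}(y_R))$ is isomorphic to the direct limit, which is $H_*(X)$ or $H_c^*(X)$. Taking $y'=y_{2R}$ in \eqref{inter} and averaging over $y$, we get $|\chi_X^\pm(R)-\chi^\pm(X)|\le C\nu_X(R)$.
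\end{proof}

\begin{theorem}
Let $X$ be admissible, with $\delta(R,2R)\to0$. Then $H_*(X)$ and $H_c^*(X)$ are finite-dimensional, and
$$\sum_{k=0}^n(\pm1)^k\theta_k\longrightarrow\chi^\pm(X)\quad\text{in the mean.}$$
\begin{enumerate}
\item[(a)] If $\sup_{R'>R}\delta(R,R')/\log(R'/R)\to0$, this is an ordinary limit.
\item[(b)] If $\delta(1,\infty)<\infty$, each $\theta_k$ tends to a number $\Lambda_k^\infty$, in the mean and outside a set of finite measure for $dr/r$. Moreover $\chi^\pm(X)=\sum_k(\pm1)^k\Lambda_k^\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\nu_X(R)\to0$ and
$$\varepsilon(R)\le\sum_{s\ge0}2^{-s}\delta(2^{-s-1}R,2^{-s}R)\longrightarrow0.$$
By Proposition 3.3 and Lemma 3.4, $\sum(\pm1)^kg_k(R)\to\chi^\pm(X)$ along $R=2^s$. By Proposition 3.2, the same holds along all $R$, and $\theta_k=g_k+h_k+o(1)$ with $h_k\to0$ in the mean. This proves the main assertion.

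In case (a), the integral bound on $h_k$ and its right continuity give $h_k\to0$. In case (b), $g_k$ has a limit and $\int_1^\infty|h_k|\,dr/r<\infty$. Choose a positive function $\lambda(r)\to0$ such that $\int_1^\infty|h_k|\lambda^{-1}dr/r<\infty$. Then $\{r\geq1: |h_k|>\lambda\}$ has finite logarithmic measure.
\end{proof}

Since $\delta(R,R')\le CD(R,R')$, this proves Theorem B except for \eqref{link}.

\subsection{Linear sections}

Fix $1\le j\le m$ and put $l=n-j$. By Sard's theorem, as in [Du2, Lemma 3.2], almost every $H\in G_n^j$ is transverse to the strata. Then $X\cap H$ is an admissible subset of $H$, and we compute its invariants in $H$. Formula \eqref{steiner} and Lemma 3.4 do not involve $\tau_i$ or $\eta_i$, and are valid also when $\dim H=1$.

Put $p=|\pi_Hv|$ and $L=H\cap v^\perp$. The map $(x,v)\mapsto(x,\pi_Hv/p)$ identifies $N_V\cap\{x\in H\}$ with $N_{V\cap H}$. It changes $c$ into $c/p$. It preserves $\alpha$ and $\beta$, because a normal slice to $V$ can be chosen inside $H$.

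For fixed $(x,v)$, let $\E$ be the mean over the planes $H$ containing $x$. Let $e'$ be a unit vector orthogonal to $x$ and $U$, and put $u=|\pi_He'|$ and $q=u^2/p^2$. Then
$$p^2=c^2+(1-c^2)u^2,\qquad\max(|c|,u)\le p\le|c|+u,\qquad1-q=\frac{c^2(1-u^2)}{p^2}.$$
If $j=1$, then $u=0$. If $j\ge2$, the density of $u$ on $[0,1]$ is proportional to $u^{j-2}(1-u^2)^{(l-2)/2}$. In that case
\begin{equation}\label{mom}
\E[u^{2-j}]<\infty,\qquad C^{-1}|c|\le c^2\,\E[(1-u^2)p^{-j}]\le C|c|.
\end{equation}
The upper bound follows from $p\ge\max(|c|,u)$, and the lower bound by restricting to $u\le|c|/2$.

\begin{lemma}
Let $0\le i\le j-1$, and let $w(r,c)$ be a bounded Borel function vanishing for large $r$. Then
$$\int_{G_n^j}\int_{N(X\cap H)}w\,\psi_i\,dH=\frac{s_{j-1}}{s_m}\int_N\E\big[w(r,c/p)\,p^{1-i}\psi_i^L\big].$$
For any Borel $w\ge0$, the same holds with $\beta$ in place of $\alpha$ and with absolute values of the forms. If $j\ge2$, then
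\begin{equation}\label{cond}
\E[\psi_i^L\mid u]=\big(a_0+a_1(1-q)\big)\tau_i+a_2\,q\,\rho_i,
\end{equation}
with constants depending only on $n,j,i$. For $i=j-1$ we have $a_0=0$ and $a_1,a_2>0$.
\end{lemma}

\begin{proof}
Complete an oriented orthonormal basis of $H$ by $z_1,\ldots,z_l$ to one of $\R^n$, and put $\xi_H=\langle z_1,\xi\rangle\wedge\cdots\wedge\langle z_l,\xi\rangle$. Apply the coarea formula to the two projections of the incidence manifold $\{(x,v,H)\in N_V\times G_n^j:x\in H\}$. For a family of $(j-1)$-forms $\omega_H$, and likewise for their absolute values, it gives
$$\int_{G_n^j}\int_{N_V\cap\{x\in H\}}\omega_H\,dH=\frac{s_{j-1}}{s_m}\int_{N_V}\E[\omega_H\wedge\xi_H].$$
Let $\psi_{i,H}$ be the pull-back of the form $\psi_i$ of $H$. On the graph of $A$, the section is the graph of $p^{-1}A|_L$, by Meusnier's formula. The projection $v^\perp\to H^\perp$ has Jacobian $p$. Hence
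$$\psi_{i,H}\wedge\xi_H=p^{1-i}\psi_i^L.$$
On $N_V$, the form $\psi_{m-d}^L$ is $r^{-d}dv\,dx$ times a Gram determinant, so it is nonnegative. The slice therefore carries the orientation prescribed by \eqref{P}. This proves the integral formulas.

On a graph, $\psi_i^L=\operatorname{tr}(\wedge^iA\circ\wedge^i\pi_L)\psi_0$. The forms $\tau_i$ and $\rho_i$ correspond to the traces of $\wedge^iA$ on the two summands of
$$\wedge^iv^\perp=\wedge^iU\oplus(e\wedge\wedge^{i-1}U).$$
The group $O(U)$ preserves $u$ and the law of $H$, and the average of $\wedge^i\pi_L$ under this group is scalar on each summand. Now $p^2|\pi_Le|^2$ is the Gram determinant of $\pi_Hv,\pi_He$. This equals the Gram determinant of $x/r,\pi_He'$, which is $u^2$. So $|\pi_Le|^2=q$, and the traces of $\wedge^i\pi_L$ on the two summands are
$$\binom{j-2}i+(1-q)\binom{j-2}{i-1}\qquad\text{and}\qquad q\binom{j-2}{i-1}.$$
Dividing by the dimensions of the summands gives \eqref{cond}.
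\end{proof}

\begin{theorem}
Let $X$ be admissible, with $D(1,\infty)<\infty$. For $1\le j\le n$, the function $H\mapsto\chi(Lk^\infty(X\cap H))$ is defined almost everywhere on $G_n^j$ and is integrable, and
$$\chi_j^\infty=\Lambda^\infty_{n-j+1}+\Lambda^\infty_{n-j+3}+\cdots.$$
In particular \eqref{link} holds.
\end{theorem}

\begin{proof}
For $j=n$, subtract the two formulas of Theorem 3.5(b). Now let $j\le m$.

\emph{Step 1: the topology of the sections.} If $|c/p|\ge\frac12$, then $|c|\le p\le2|c|$ and $u\le2|c|$. This event has probability at most $C|c|^{j-1}$, so
$$\E[1_{\{|c/p|\ge1/2\}}\,p^{1-i}]\le C|c|^{j-i}\le C|c|\qquad(i\le j-1).$$
Lemmas 3.6 and 2.1 give $\int\nu_{X\cap H}(R)\,dH\le CD(2R,10R)$. Hence $\sum_{s\in\mathbb Z}\nu_{X\cap H}(2^s)$ is an integrable function of $H$.

Since $\chi^\pm_{X\cap H}(R)=0$ for small $R$, Lemma 3.4 shows that a multiple of this function dominates the sequence $\chi^\pm_{X\cap H}(2^s)$. It also shows that the sequence tends to $\chi^\pm(X\cap H)$ for almost every $H$. Thus
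$$2\chi_j^\infty=\lim_{s\to\infty}I(2^s),\qquad I(R):=\int_{G_n^j}\big(\chi^+_{X\cap H}(R)-\chi^-_{X\cap H}(R)\big)\,dH.$$

\emph{Step 2: computation of $I(1)$.} We use \eqref{steiner} in dimension $j$, with the corresponding functions $w_k$ and $\phi_k$. For $k=j-1-i$, the coefficient of $\psi_i$ in $\chi^+_{X\cap H}(1)-\chi^-_{X\cap H}(1)$ is
$$W(r,c)=w_k(r,c)-(-1)^kw_k(r,-c).$$
It vanishes for $r\ge4$, and $|W|+r|\partial_rW|+|\partial_cW|\le Cr$. Also $W(r,0)$ is $0$ for even $k$ and $2r^k\phi_k(r)/s_i$ for odd $k$.

If $j=1$, then $i=0$ and $p=|c|$, so the mean of this term is $O(\varepsilon(4))$. If $j\ge2$, Lemma 3.6 shows that its mean is $\frac{s_{j-1}}{s_m}\int_N(f_1\tau_i+f_2\rho_i)$, where
$$f_1=\E\big[W(r,c/p)\,p^{1-i}(a_0+a_1(1-q))\big],\qquad f_2=a_2\,\E\big[W(r,c/p)\,p^{1-i}q\big].$$
Put $f_0(r)=a_0W(r,0)\E[u^{1-i}]$. We claim that $|f_1-f_0|\le Cr|c|$. For $i=j-1$ this follows from $a_0=0$ and \eqref{mom}. For $i\le j-2$ it follows from $\E[u^{-i}]<\infty$ and the bounds
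\begin{gather*}
|W(r,c/p)-W(r,0)|\,p^{1-i}\le Cr|c|u^{-i},\\
|p^{1-i}-u^{1-i}|\le C|c|u^{-i},\qquad p^{1-i}(1-q)\le|c|u^{-i}.
\end{gather*}
Since $\E[u^{1-i}]<\infty$, dominated convergence shows that Lemma 3.1 applies to $f_2-f_0$, with $w=Cr1_{\{r\le4\}}$. Therefore
$$\int_N(f_1\tau_i+f_2\rho_i)=\int_Nf_0\psi_i+O(\varepsilon(4)).$$
By polar coordinates, the mean of the volume term is $(1-(-1)^j)\frac{s_{j-1}}{s_m}\int r^{-l}\phi_j(r)\,d\Lambda_n$. Altogether, with constants $\gamma_k$ independent of $X$,
$$I(1)=\sum_{k\le j,\ k\text{ odd}}\gamma_k\int r^{-l}\phi_k(r)\,d\Lambda_{k+l}+O(\varepsilon(4)).$$

\emph{Step 3: the limit.} Integrating by parts and rescaling, we obtain
$$I(R)=\sum_{k\le j,\ k\text{ odd}}\int_0^1\kappa_k(r)\,\theta_{k+l}(Rr)\,dr+O(\varepsilon(4R)).$$
Here $\kappa_k=-\gamma_kb_{k+l}r^{k+l}(r^{-l}\phi_k)'$ is bounded, because $k\ge1$. By Theorem 3.5(b),
$$2\chi_j^\infty=\sum_{k\le j,\ k\text{ odd}}\Lambda^\infty_{k+l}\int_0^1\kappa_k(r)\,dr.$$
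Apply this to a linear subspace of dimension $k+l$ with the open unit ball removed. We find $\int_0^1\kappa_k=\chi(S^{k-1})=2$.
\end{proof}

\begin{theorem}
Let $X$ be an admissible set satisfying \eqref{F}. Then $D(1,\infty)<\infty$, and $\theta_k(R)\to\Lambda_k^\infty$ as $R\to\infty$ for every $k$. Hence Theorem A holds.
\end{theorem}

\begin{proof}
We show that, for $0\le i\le m$,
\begin{equation}\label{goal}
\int_{\{r\ge1\}}\beta\big(|c|\,|\tau_i|+|\rho_i|\big)<\infty.
\end{equation}
For $i=m$ this says that $T(X)<\infty$. For $i<m$, take $j=i+1$. By \eqref{F} and Lemma 3.6, the density $\beta\,\E[p^{2-j}|\psi_i^L|]$ is integrable on $\{r\ge1\}$. If $j=1$ it equals $\beta|c||\tau_0|$, and $\rho_0=0$.

If $j\ge2$, Jensen's inequality and \eqref{cond} give
$$\E[p^{2-j}|\psi_i^L|]\ge J:=\E\big[p^{-j}\,|a_1c^2(1-u^2)\tau_i+a_2u^2\rho_i|\big].$$
We have $p\le1$, and $u^2$ and $1-u^2$ are linearly independent in $L^1$. So $|\rho_i|\le CJ$. Then, by \eqref{mom},
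$$|c||\tau_i|\le Cc^2\,\E[(1-u^2)p^{-j}]\,|\tau_i|\le C\big(J+\E[u^{2-j}]\,|\rho_i|\big)\le CJ.$$

This proves \eqref{goal}. Hence $D(1,\infty)<\infty$, and Theorems 3.5(b) and 3.7 apply. By \eqref{varh} and \eqref{goal}, each $h_k$ has a limit at infinity. This limit is $0$, because $h_k$ is integrable for $dr/r$. So $\theta_k=g_k+o(1)$ converges.
\end{proof}

By the area formula, $T(X\cap H)$ is the mean number of critical points of a linear function on $(X\cap H)\setminus \mathring B_1$, counted with the weights $\beta$. If $X$ is definable, this number is bounded independently of $H$, by uniform finiteness. So Theorem 3.8 contains the results of [Du2] and their o-minimal versions.

\section{Application to the smooth case}

For a complete surface of finite topology and finite total curvature, the Gauss-Bonnet defect is given by the area growth of geodesic discs [Sh]. Dillen and K\"uhnel [DK] computed the defect for submanifolds with cone-like ends, in terms of the curvatures of the limit of the links. Dutertre [Du2, Theorem 4.3] expressed it by integrals over large balls, for semi-algebraic submanifolds. We now extend his formula.

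Let $X$ be a smooth submanifold without boundary of dimension $d$, with $1\le d\le n-1$, which is closed in $\R^n$. Let $x^\perp$ be the normal part of $x$, and put $K_i(x)=\int_{S_x}\sigma_i(II_{x,v})\,dv$. Since $K_i=0$ for odd $i$,
$$\Theta(R):=\sum_k\theta_k(R)=\sum_{0\le2i\le d}\frac1{s_{n-d+2i-1}b_{d-2i}R^{d-2i}}\int_{X\cap B_R}K_{2i}\,dx.$$

\begin{theorem}
{\rm(a)} We have $\Theta\to\chi(X)$ in the mean if
$$\int_{X\cap A_R}\frac{|x^\perp|}{|x|}\Big(\frac1{|x|}+|II|\Big)^ddx\longrightarrow0.$$

{\rm(b)} Let $\vartheta(R)=\max_{X\cap S_R}|x^\perp|/R$, and let $II^R$ be the second fundamental form of $X_R=R^{-1}(X\cap S_R)$. We have $\lim_{R\to\infty}\Theta(R)=\chi(X)$ if
$$\vartheta(R)\to0\qquad\text{and}\qquad\vartheta(R)\int_{X_R}(1+|II^R|)^{d-1}\to0.$$
\end{theorem}

\begin{proof}
In (a), a multiple of the integral bounds $D(A_R)$.

For (b), let $II'_{x,v}$ be the restriction of $II_{x,v}$ to $T_xX\cap\{x\}^\perp$, so that $r|II'_{x,v}|\le|II^r|$. The tangent plane of $N_X$ is the limit, as $\lambda\to\infty$, of the graphs of $A=rII_{x,v}\oplus\lambda I$. Divide the identity $\det(I+tA|_U)=\langle Je,e\rangle$ from Lemma 2.1 by $\lambda^{m-d}$ and pass to the limit. This gives
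$$\sum_it^i\tau_i=t^{m-d}\,|\pi_{T_xX}e|^2\det(I+trII'_{x,v})\,r^{-d}\,dv\,dx.$$
For large $r$ we have $|c|\le\vartheta(r)<\frac12$. By the coarea formula,
$$\delta(R,R')\le C\int_R^{R'}\vartheta(r)\Big(\int_{X_r}(1+|II^r|)^{d-1}\Big)\frac{dr}r,$$
and Theorem 3.5(a) applies.
\end{proof}

Part (b) covers the case where $\vartheta\to0$ and the links $X_R$ converge in the $C^2$ topology to an immersed submanifold, which is the kind of behaviour considered in [DK]. It also allows links that do not converge and have unbounded curvature. Next comes a version with geodesic balls, as in [Sh].

\begin{corollary}
Suppose that $X$ is connected, that $|x^\perp|=o(|x|)$, and that $\int_{X\cap A_R}\int_{S_x}|\sigma_i(II_{x,v})|=O(R^{d-i})$ for $0\le i\le d$. Then $\Theta\to\chi(X)$ in the mean. This remains true if $X\cap B_R$ is replaced by the geodesic ball of radius $R$ about a point $x_0\in X$.
\end{corollary}

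\begin{proof}
The hypotheses give $D(A_R)\to0$. The gradient of $|x|$ on $X$ has norm tending to $1$, so following its flow shows that $d_X(x_0,x)=|x|+o(|x|)$. Let $\theta_k^X$ be the analogue of $\theta_k$ for geodesic balls. For large $R$, Fubini's theorem gives
$$\int_R^{2R}|\theta_k^X-\theta_k|\,dr\le CR^{-k}\int_{\{R/2\le|x|\le3R\}}\big|d_X(x_0,x)-|x|\big|\,d|\Lambda_k|,$$
and the right side is $o(R)$.
\end{proof}

Under a curvature bound, our hypothesis is equivalent to the finite-radius form of the single formula \eqref{link} with $k=d$.

\begin{corollary}
Suppose that $\int_{X\cap B_R}(1+|x||II|)^{d'}dx=O(R^d)$ for some $d'>d$. Then $D(A_R)\to0$ if and only if
$$\theta_d(R)-\frac d{2R^d}\int_0^Rr^{d-1}\int_{G_n^{n-d+1}}\chi(X\cap H\cap S_r)\,dH\,dr\longrightarrow0.$$
This is the case if $X$ is minimal, and then $\Theta\to\chi(X)$ in the mean.
\end{corollary}

\begin{proof}
Put $z=|x^\perp|/|x|$. By the Crofton and coarea formulas, the displayed difference equals $b_d^{-1}R^{-d}\int_{X\cap B_R}(1-\sqrt{1-z^2})$. It tends to $0$ if and only if $\int_{X\cap A_R}z^2=o(R^d)$. This condition follows from $D_d(A_R)\to0$. Conversely, by H\"older's inequality, it implies the hypothesis of Theorem 4.1(a). If $X$ is minimal, the monotonicity formula [Si, \S17] gives $\int_Xz^2|x|^{-d}<\infty$.
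\end{proof}

We finish with the examples announced in the introduction.

\begin{example}
For $s\ge1$, consider the segments $[2^s,2^{s+2}]\times\{2s\}$ and $[2^{s+1},2^{s+2}]\times\{2s+1\}$ of $\R^2$. Join consecutive segments by congruent smooth U-turns, alternately on the right and on the left. Prolong the first segment to $-\infty$. The resulting curve $Y$ has length $4R+o(R)$ in $B_R$. Its radial projection has finite length $\int_Y|y^\perp||y|^{-2}$, since $\sum s2^{-s}<\infty$.

For $0\le k\le n-2$, let $X=Y\times\R^k\subset\R^{n-k}\times\R^k$. Then $\theta_{k+1}\to2$ and the other $\theta_i$ vanish, whereas $\chi(X)=1$. So \eqref{GB} fails.

Only $D_k$ and $D_{k+1}$ are nonzero. Integration over $\R^k$ shows that the mass of $D_{k+1}$ is a multiple of $\int_Y|y^\perp||y|^{-2}$, so it is finite. Also $D_k(A_R)\le C\sum_{2^s\le2R}2^s/R$ is bounded.

For $j>n-k$, generic sections are cylinders and have $T=0$. For $j=n-k-1$ they are discrete, with finite mean cardinality by Crofton's formula. For smaller $j$ they are empty. So \eqref{F} fails only for $j=n-k$.

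For the remaining case $k=n-1$, $j=1$, take the union of the hyperplanes $x_1=2^s$, $s\ge1$. Only $D_{n-1}$ is nonzero, $D_{n-1}(A_R)$ is bounded, and \eqref{F} holds for $j\ge2$. But there are infinitely many components.
\end{example}

\begin{example}
Let $a\in\R$, and let $\epsilon(r)\in(0,\frac16)$ be smooth and tend to $0$ as fast as we please. On $\R^2$, let $r>0$ be a smooth function equal to the polar radius outside a disc. Outside that disc put
$$g=\mu^{-2}dr^2+\big(r\,d\varphi+a\epsilon^{-1}\sin\varphi\,dr\big)^2,\qquad\mu=1-\epsilon(2+\cos\varphi).$$
Extend $g$ to $\R^2$ so that $g-dr^2$ stays positive definite. By Nash's theorem [Na], the metric $(g-dr^2)/r^2$ embeds isometrically in an arbitrarily small Euclidean ball. Through a flat torus, it therefore has an isometric embedding $\iota$ in a unit sphere. Then $r\iota$ is a proper isometric embedding of $(\R^2,g)$. Its image $X$ satisfies $|x^\perp|^2/|x|^2=1-\mu^2\le6\epsilon$.

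The area element is $\mu^{-1}r\,dr\,d\varphi$, so $\theta_2\to1$. The total geodesic curvature of $X\cap S_R$ is
$$\int_0^{2\pi}\mu\,(1-a\epsilon^{-1}\cos\varphi)\,d\varphi=2\pi(1-2\epsilon)+\pi a.$$
Hence $\theta_0\to-a/2$. All the limits exist, and their sum $1-a/2$ is arbitrary, although $\chi(X)=1$.
\end{example}

\begin{example}
Let $z(t,\varphi)$ vanish for $t\le0$, and let $X\subset\R^3$ be the closure of the surface
$$e^t(\cos z\cos\varphi,\ \cos z\sin\varphi,\ \sin z).$$

First let $f$ be smooth and decrease to $0$, with $f'$ bounded and $\int_0^\infty f=\infty$. Take $z=\frac12\sin\int_0^tf$ for large $t$. Then $|x||II|$ is bounded and $D(A_R)=O(f(\log R))$. But $\theta_2(e^t)=\cos z(t)+o(1)$ has no limit, even in the mean. So no such non-integrable rate can replace the hypothesis of Theorem B(b).

Next let $\zeta$ be smooth and supported in $[-1,1]$, with $\zeta(0)=\zeta'(0)=1$. Put $\lambda_s=4^s$ and
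$$z=\sum_{s\ge1}\lambda_s^{-3/2}\,\zeta(\lambda_s(t-s))\cos\lambda_s\varphi.$$
The $s$-th band has width $2/\lambda_s$ in $t$. On it, $|c|=O(\lambda_s^{-1/2})$ and $|x||II|=O(\lambda_s^{1/2})$. So its mass for $D$ is $O(\lambda_s^{-1/2})$, and $D$ is finite.

Between the bands $\theta_0=0$, by the Gauss-Bonnet theorem. On the bands the Gauss curvature satisfies $|x|^2K=z_{tt}z_{\varphi\varphi}-z_{t\varphi}^2+O(1)$. Therefore
$$\theta_0(e^s)=-\frac12\int_{-1}^0(\zeta\zeta''+\zeta'^2)+o(1)=-\frac12+o(1).$$
Since $\theta_2\to1$, neither $\theta_0$ nor $\Theta$ has an ordinary limit.
\end{example}

Our conditions are not necessary for \eqref{GB}, and no condition that passes to connected components can characterize it. Indeed, take two surfaces from Example 4.5 with opposite nonzero values of $a$, and place them in orthogonal subspaces. Their union satisfies \eqref{GB}, although neither component does.

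\begin{thebibliography}{Du2}
\bibitem[Be]{Be} A. Bernig, The normal cycle of a compact definable set, \emph{Israel J. Math.} 159 (2007), 373--411.
\bibitem[BB]{BB} A. Bernig and L. Br\"ocker, Courbures intrins\`eques dans les cat\'egories analytico-g\'eom\'etriques, \emph{Ann. Inst. Fourier} 53 (2003), 1897--1924.
\bibitem[BK]{BK} L. Br\"ocker and M. Kuppe, Integral geometry of tame sets, \emph{Geom. Dedicata} 82 (2000), 285--323.
\bibitem[DK]{DK} F. Dillen and W. K\"uhnel, Total curvature of complete submanifolds of Euclidean space, \emph{Tohoku Math. J.} 57 (2005), 171--200.
\bibitem[Du1]{Du1} N. Dutertre, A Gauss-Bonnet formula for closed semi-algebraic sets, \emph{Adv. Geom.} 8 (2008), 33--51.
\bibitem[Du2]{Du2} N. Dutertre, Euler characteristic and Lipschitz-Killing curvatures of closed semi-algebraic sets, arXiv:1002.0767.
\bibitem[DG]{DG} N. Dutertre and V. Grandjean, Equi-singularity of real families and Lipschitz Killing curvature densities at infinity, arXiv:2303.11474.
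\bibitem[Fu]{Fu} J. H. G. Fu, Curvature measures of subanalytic sets, \emph{Amer. J. Math.} 116 (1994), 819--880.
\bibitem[GM]{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.
\bibitem[HZ]{HZ} Q. Hu and S. Zhang, Curvature integral on convex hypersurfaces, arXiv:2610.03490.
\bibitem[MT]{MT} M. B. McCoy and J. A. Tropp, From Steiner formulas for cones to concentration of intrinsic volumes, \emph{Discrete Comput. Geom.} 51 (2014), 926--963.
\bibitem[Na]{Na} J. Nash, The imbedding problem for Riemannian manifolds, \emph{Ann. of Math.} 63 (1956), 20--63.
\bibitem[PSS]{PSS} L. H. Pinheiro, J. E. Sampaio and E. C. da Silva, Gauss-Bonnet theorem for o-minimal surfaces with isolated singularities, arXiv:2611.24879.
\bibitem[Sn]{Sn} R. Schneider, Parallelmengen mit Vielfachheit und Steiner-Formeln, \emph{Geom. Dedicata} 9 (1980), 111--127.
\bibitem[Sc]{Sc} J. Sch\"urmann, \emph{Topology of Singular Spaces and Constructible Sheaves}, Birkh\"auser, 2003.
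\bibitem[Sh]{Sh} K. Shiohama, Total curvatures and minimal areas of complete open surfaces, \emph{Proc. Amer. Math. Soc.} 94 (1985), 310--316.
\bibitem[Si]{Si} L. Simon, \emph{Lectures on Geometric Measure Theory}, Australian National University, 1983.
\bibitem[Za]{Za} M. Z\"ahle, Integral and current representation of Federer's curvature measures, \emph{Arch. Math.} 46 (1986), 557--567.
\bibitem[Zh]{Zh} J. Zhou, Smooth compactification and sharp topological bounds for complete Euclidean immersions with finite total curvature, arXiv:2612.22492.
\end{thebibliography}

\end{document}
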